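\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\title[Polynomial Curves and the Maximum Principle]{Polynomial Curves in the Normal Matrix Model and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ord}{\mathrm o}
\newcommand{\Ord}{\mathcal O}
\newcommand{\de}{\,\mathrm d}
\newcommand{\dd}{\,\mathrm d^2}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Elbau and Felder on the normal matrix model with a polynomial potential and a cut-off: for small area, the equilibrium measure is uniform inside the polynomial curve whose exterior harmonic moments are the coefficients of the potential. The variational inequality comes from one application of the maximum principle to $S(z)/z$, where $S$ is the Schwarz function.

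The argument also shows that no other smooth Jordan curve around the origin has this area and these moments, and that the correlation functions converge in $L^1$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Wiegmann, Zabrodin and their collaborators \cite{WZ,KKMWZ} predicted that the eigenvalues of a large random normal matrix with the potential
\[ V(z)=\frac1{t_0}\Big(|z|^2-2\RE\sum_kt_kz^k\Big) \]
spread evenly over a domain with area $\pi t_0$ and exterior harmonic moments $t_k$. Elbau and Felder \cite{EF} proved this for polynomial potentials and small $t_0$, with the spectrum confined to a compact set. Their theorem is the main result of Elbau's paper \cite[Theorem 4.1]{E}.

The proof in \cite{EF,E} first expresses the moments of a polynomial curve through universal polynomials in its coefficients and inverts this map. The main task is then to show that the effective potential $E$ of the uniform measure is non-negative outside the curve. For this the exterior is cut into three zones. The first is treated with the Schwarz reflection and the critical radius of the curve, the second by an asymptotic comparison with the ellipse, for which the inequality is proved by a separate computation, and the third by a growth estimate. The same method is carried to almost flat curves in \cite{VPM}. More general potentials are studied in \cite{EM,HM}, and the cubic potential is analysed in depth in \cite{BS}.

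Our aim is to replace this analysis by one observation. The Schwarz function $S$ satisfies $|S(z)|=|z|$ on the curve, and $|S(z)|<|z|$ on a small fixed circle around it. So $|S(z)|<|z|$ in between, and this forces $E$ to increase along rays. No information on the shape of the curve enters. In particular the argument applies to every curve with the given moments, and the uniqueness of the curve, which the inverse function theorem gives only locally, follows from that of the equilibrium measure. What is left is to exhibit one curve, and this can be done without computing the moment map.

Several ingredients are known. The splitting of $S$ into a polynomial and a Cauchy transform is standard \cite{Da,EF,LM}, and our bound for the latter is the elementary form of an inequality of Ahlfors and Beurling \cite{AB}. The equation we solve for the curve is the Faber transform formula for quadrature domains, see \cite{GM}; as in \cite{EF}, we solve it by perturbing an ellipse, and we use the same classical univalence criterion as \cite{VPM}. Maximum principles have long been used to show that solutions of obstacle problems have star-shaped level sets and coincidence sets \cite{Ka,Sa}. We have not found the application to $S(z)/z$, as a way to verify the variational inequality, in the literature. For the correlation functions we follow the method of Berman \cite{B} and of Ameur, Hedenmalm and Makarov \cite{AHM}.

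Section \ref{s:model} fixes the setting. Section \ref{s:curves} constructs the curve and its Schwarz function, and Section \ref{s:main} states and proves the main theorem. Section \ref{s:density} deduces the convergence of the eigenvalue density. The last section, which is not needed for any of this, shows that the same estimates also give the second result of \cite{E}, on the zeros of the orthogonal polynomials. We use only textbook analysis and, as our starting point, the formula \eqref{e:PN} for the law of the eigenvalues.

\section{The setting}\label{s:model}
\subsection{The law of the eigenvalues}
We fix $d\in\N$ and complex numbers $(t_k)_{k=1}^\infty$ with $t_1=0$, $|t_2|<\frac12$, and $t_k=0$ for $k>d+1$. For $t_0>0$ we write
\[ W(z)=\sum_{k=2}^{d+1}t_kz^k,\qquad U(z)=|z|^2-2\RE W(z),\qquad V=\frac1{t_0}U. \]
We also fix a compact set $D\subset\C$, with the origin in its interior, such that $U>0$ on $D\setminus\{0\}$. No regularity of $\partial D$ is assumed.

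Under the weight $\e^{-N\tr V(M)}$, the eigenvalues of a normal $N\times N$ matrix $M$ with spectrum in $D$ have the probability density \cite{CZ}
\begin{equation}\label{e:PN}
P_N(z_1,\dots,z_N)=\frac1{Z_N}\,\e^{-N\sum_iV(z_i)}\prod_{i<j}|z_i-z_j|^2
\end{equation}
on $D^N$. Their correlation functions are
\[ R_N^{(k)}(z_1,\dots,z_k)=\frac{N!}{(N-k)!}\int_{D^{N-k}}P_N(z_1,\dots,z_N)\dd z_{k+1}\cdots\dd z_N. \]

\subsection{The variational problem}
\begin{definition}
An equilibrium measure for $V$ on $D$ is a minimiser of
\[ I(\nu)=\int V\de\nu+\iint\log|z-\zeta|^{-1}\de\nu(z)\de\nu(\zeta) \]
among the Borel probability measures on $D$.
\end{definition}
Measures with point masses, which are excluded in \cite{E}, have $I(\nu)=\infty$. The following criterion is classical \cite[Chapter I]{ST}. We include a proof for completeness.

\begin{lemma}\label{l:criterion}
Let $\mu$ be a probability measure on $D$ with bounded density. If the function $\Phi(z)=V(z)+2\int\log|z-\zeta|^{-1}\de\mu(\zeta)$ attains its minimum over $D$ at every point of the support of $\mu$, then $\mu$ is the unique equilibrium measure.
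\end{lemma}
\begin{proof}
Let $\nu\ne\mu$ have $I(\nu)<\infty$ and put $\sigma=\nu-\mu$. The logarithmic kernel is integrable with respect to $|\sigma|\otimes|\sigma|$, and
\[ I(\nu)-I(\mu)=\int\Phi\de\sigma+\iint\log|z-\zeta|^{-1}\de\sigma(z)\de\sigma(\zeta). \]
The first term is non-negative. In the second we insert $\log|z|^{-1}=\int_0^\infty(\e^{-s|z|^2}-\e^{-s})\frac{\de s}{2s}$. The integrand has one sign for each $z$, so Fubini's theorem applies, and since $\sigma(\C)=0$ we obtain
\[ \int_0^\infty\iint\e^{-s|z-\zeta|^2}\de\sigma(z)\de\sigma(\zeta)\frac{\de s}{2s}
=\int_0^\infty\int_\C\e^{-\frac{|k|^2}{4s}}\left|\int\e^{\ii\RE(\bar kz)}\de\sigma(z)\right|^2\dd k\frac{\de s}{8\pi s^2}>0.\qedhere \]
\end{proof}

\section{Curves with prescribed moments}\label{s:curves}
\subsection{Existence}
\begin{definition}
Let $\gamma$ be a smooth, positively oriented Jordan curve whose interior domain $D_+$ contains the origin. We say that $\gamma$ has the moments $(t_k)_{k=0}^\infty$ if $D_+$ has area $\pi t_0$ and
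\begin{equation}\label{e:moments}
\frac1{2\pi\ii k}\oint_\gamma\bar z\,z^{-k}\de z=t_k\quad\text{for all }k\ge1.
\end{equation}
It is a polynomial curve of degree at most $d$ if it is parametrised on $|w|=1$ by $h(w)=rw+\sum_{j=0}^da_jw^{-j}$ with $r>0$.
\end{definition}

\begin{proposition}\label{p:existence}
For every sufficiently small $t_0>0$, some polynomial curve of degree at most $d$ has the moments $(t_k)_{k=0}^\infty$.
\end{proposition}
\begin{proof}
We take $h=rg$ with $g(w)=w+\sum_{j=0}^db_jw^{-j}$, and require that on the unit circle the Laurent polynomial $\overline{h(w)}-W'(h(w))$ contain only negative powers of $w$. Writing $[w^j]$ for the coefficient of $w^j$, this is the system
\[ \bar b_j=[w^j]\sum_{k=2}^{d+1}kt_kr^{k-2}g(w)^{k-1},\qquad0\le j\le d. \]
For $r=0$ it reads
\[ \bar b_0-2t_2b_0=0,\qquad\bar b_1=2t_2,\qquad\bar b_2=\dots=\bar b_d=0, \]
a real-linear system which is invertible because $2|t_2|<1$. The implicit function theorem gives a solution depending continuously on $r\in[0,r_0]$ for some $r_0>0$. The number $\theta=|b_0|+\sum_{j=1}^dj|b_j|$ equals $2|t_2|$ at $r=0$, so we may assume $\theta<1$ on $[0,r_0]$.

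For $|w|,|w'|\ge1$ we have $|w^{-j}-{w'}^{-j}|\le j|w-w'|$, and hence
\[ |g(w)-g(w')|\ge(1-\theta)|w-w'|,\qquad|g(w)-w|\le\theta<|w|. \]
Let $r>0$. By the first inequality, $h$ is injective on $|w|\ge1$ and parametrises a smooth Jordan curve $\gamma$. By the second, $\gamma$ winds once counterclockwise around the origin, and $h$ has no zeros in $|w|\ge1$. Substituting $z=h(w)$, we find for $k\ge1$
\[ \oint_\gamma\big(\bar z-W'(z)\big)z^{-k}\de z=0, \]
since the new integrand extends holomorphically to $|w|\ge1$ and is $\Ord(w^{-2})$ at infinity. This is \eqref{e:moments}. Finally, the area $\frac1{2\ii}\oint_\gamma\bar z\de z$ is positive, is continuous in $r$, and tends to zero with $r$. So it takes every sufficiently small positive value.
\end{proof}

\subsection{The Schwarz function as a Cauchy transform}
Let $\gamma$ be any curve with the moments $(t_k)_{k=0}^\infty$, polynomial or not. We set
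\[ L(z)=\frac1\pi\int_{D_+}\log|z-\zeta|^2\dd\zeta,\qquad C(z)=\frac1\pi\int_{D_+}\frac{\dd\zeta}{z-\zeta},\qquad S=W'+C. \]
As the logarithmic potential of a bounded density, $L$ is continuously differentiable on $\C$, with $\partial_zL=C$. So $S$ is continuous on $\C$, and it is holomorphic outside $\bar D_+$. The next proposition identifies it there with the Schwarz function of $\gamma$.

\begin{proposition}\label{p:schwarz}
We have $S(z)=\bar z$ on $\bar D_+$, and $|C|\le2\sqrt{t_0}$ on $\C$.
\end{proposition}
\begin{proof}
For $z\in D_+$, the Cauchy--Pompeiu formula gives
\[ \bar z=\frac1{2\pi\ii}\oint_\gamma\frac{\bar\zeta\de\zeta}{\zeta-z}+C(z). \]
By \eqref{e:moments}, the first term on the right has the Taylor series $\sum_kkt_kz^{k-1}$ at the origin, so it equals $W'(z)$ throughout $D_+$. The identity extends to $\bar D_+$ by continuity.

Among sets of area $\pi t_0$, the integral of $|z-\zeta|^{-1}\dd\zeta$ is largest for the disc centred at $z$, where it equals $2\pi\sqrt{t_0}$.
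\end{proof}

\section{The equilibrium measure}\label{s:main}
\subsection{The main result}
\begin{theorem}\label{t:main}
There is a $\delta>0$ such that the following holds for $0<t_0<\delta$.
\begin{enumerate}
\item Exactly one curve $\gamma$ has the moments $(t_k)_{k=0}^\infty$. It is a polynomial curve of degree at most $d$, and $\bar D_+$ lies in the interior of $D$.
\item The potential $V$ has a unique equilibrium measure on $D$, namely
\[ \mu=\frac1{\pi t_0}\lambda_{D_+}, \]
where $\lambda_{D_+}$ is the Lebesgue measure restricted to $D_+$.
\end{enumerate}
\end{theorem}
This contains \cite[Theorem 4.1]{E}. There, the existence and uniqueness of the polynomial curve are expressed by the statement $(t_k)_{k=0}^\infty\in\mathcal T_d$.

\subsection{The proof of Theorem \ref{t:main}}
As $z\to0$ we have $|W'(z)/z|\to2|t_2|<1$. So we can fix an open disc $B$ centred at the origin, with $\bar B\subset D$, such that $|W'(z)|<|z|$ on $\partial B$. We choose $\delta>0$ so small that Proposition \ref{p:existence} applies for $0<t_0<\delta$ and
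\begin{equation}\label{e:delta}
2\sqrt\delta\le\min_{z\in\partial B}\big(|z|-|W'(z)|\big),\qquad4\sqrt\delta\le\min_{z\in D\setminus B}\frac{U(z)}{|z|}.
\end{equation}

\begin{lemma}\label{l:key}
Let $0<t_0<\delta$, let $\gamma$ be any curve with the moments $(t_k)_{k=0}^\infty$, and put
\[ E(z)=U(z)-L(z)+L(0). \]
Then $\bar D_+\subset B$, and we have $E=0$ on $\bar D_+$ and $E>0$ on $D\setminus\bar D_+$.
\end{lemma}
\begin{proof}
By Proposition \ref{p:schwarz} and \eqref{e:delta},
\[ |S(z)|=|z|\quad\text{on }\bar D_+,\qquad|S(z)|\le|W'(z)|+2\sqrt{t_0}<|z|\quad\text{on }\partial B. \]
Thus the connected set $\bar D_+$ misses $\partial B$. Since it contains the origin, it lies in $B$. The function $S(z)/z$ is holomorphic in the ring domain $B\setminus\bar D_+$ and continuous on its closure, so the maximum principle gives
\[ |S(z)|<|z|\quad\text{on }B\setminus\bar D_+. \]

Now $E(0)=0$ and $\partial_zE=\bar z-S(z)$, so $E$ vanishes on $\bar D_+$. The radial derivative of $E$ is
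\[ \frac2{|z|}\RE\big(z\,\partial_zE(z)\big)=\frac2{|z|}\Big(|z|^2-\RE\big(zS(z)\big)\Big), \]
which is zero on $\bar D_+$ and positive on $B\setminus\bar D_+$. Integrating along rays from the origin, we get $E>0$ on $B\setminus\bar D_+$.

Finally $|\nabla L|=2|C|\le4\sqrt{t_0}$, so on $D\setminus B$ we have $E(z)\ge U(z)-4\sqrt{t_0}\,|z|>0$ by \eqref{e:delta}.
\end{proof}

Let now $\gamma$ be any curve with the moments $(t_k)_{k=0}^\infty$. Then $\mu=\frac1{\pi t_0}\lambda_{D_+}$ is a probability measure on $D$, and
\[ V(z)+2\int\log|z-\zeta|^{-1}\de\mu(\zeta)=\frac{E(z)-L(0)}{t_0}. \]
By Lemmas \ref{l:key} and \ref{l:criterion}, $\mu$ is the unique equilibrium measure. As $\gamma$ is the boundary of the support of $\mu$, there is at most one such curve. By Proposition \ref{p:existence} there is one, and it is polynomial of degree at most $d$. \qed

\subsection{A minimum away from the origin}
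As in \cite{E}, a translation removes the condition $t_1=0$. Let $W$ be any polynomial such that $U$ attains its minimum over $D$ only at an interior point $a$, and suppose that this minimum is non-degenerate, that is $|W''(a)|<1$. Then
\[ U(a+z)-U(a)=|z|^2-2\RE\big(W(a+z)-W(a)-\bar az\big) \]
satisfies our assumptions on $D-a$, and Theorem \ref{t:main} applies to it.

\section{The limit of the eigenvalue density}\label{s:density}
From now on $0<t_0<\delta$, and $\gamma$ is the curve of Theorem \ref{t:main}.

\begin{theorem}\label{t:density}
For each $k\in\N$, the functions $N^{-k}R_N^{(k)}$ converge in $L^1(D^k)$, as $N\to\infty$, to the density of $\mu^{\otimes k}$.
\end{theorem}
This implies the weak convergence obtained in \cite{EF,E}. The proof bounds the correlation functions from above and compares total masses. Let $\eta$ be the distance from $\bar D_+$ to $\partial B$, and put
\[ \rho_N(z)=\frac{\e^{-NE(z)/t_0}}{\pi t_0\,(1-\e^{-N\eta^2/t_0})},\qquad\|q\|_N^2=\int_D|q|^2\e^{-NV}\dd z. \]

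\begin{lemma}\label{l:pointwise}
For every polynomial $q$ of degree less than $N$ and every $z\in\C$,
\[ |q(z)|^2\e^{-NV(z)}\le N\rho_N(z)\|q\|_N^2. \]
\end{lemma}
\begin{proof}
Let first $z\in\bar D_+$. As $V(\zeta)-|\zeta-z|^2/t_0$ is harmonic in $\zeta$, the function $|q(\zeta)|^2\e^{-NV(\zeta)+N|\zeta-z|^2/t_0}$ is the modulus of an entire function. Its mean value inequality on circles around $z$ gives
\[ \|q\|_N^2\ge|q(z)|^2\e^{-NV(z)}\int_{|\zeta|<\eta}\e^{-N|\zeta|^2/t_0}\dd\zeta=\frac{|q(z)|^2\e^{-NV(z)}}{N\rho_N(z)}, \]
where we used $E(z)=0$. Next, $\log(|q|^2\e^{-NV}/\rho_N)$ differs from $\log|q|^2-NL/t_0$ by a constant. It is therefore subharmonic outside $\bar D_+$, and it tends to $-\infty$ at infinity. By the maximum principle, the bound on $\bar D_+$ holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:density}]
Let $q_0,\dots,q_{N-1}$ be the orthonormal polynomials for $\|\cdot\|_N$, and consider the vector $\varphi(z)=\e^{-NV(z)/2}(q_n(z))_{n=0}^{N-1}\in\C^N$. Row operations in the Vandermonde determinant give $P_N=\frac1{N!}|\det(\varphi(z_1),\dots,\varphi(z_N))|^2$. We expand the determinant along the first $k$ columns and integrate out the other variables. By orthonormality and the Cauchy--Binet formula, this yields the familiar fact that $R_N^{(k)}$ is the Gram determinant of $\varphi(z_1),\dots,\varphi(z_k)$.

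Since $|\varphi(z)|^2$ is the maximum of $|q(z)|^2\e^{-NV(z)}$ over all $q$ of degree less than $N$ with $\|q\|_N=1$, Hadamard's inequality and Lemma \ref{l:pointwise} give
\[ N^{-k}R_N^{(k)}(z_1,\dots,z_k)\le\rho_N(z_1)\cdots\rho_N(z_k). \]
By Lemma \ref{l:key} and dominated convergence, the right-hand side tends in $L^1(D^k)$ to the density of $\mu^{\otimes k}$. The integral of the left-hand side is $\frac{N!}{(N-k)!N^k}$, which tends to one. So the difference of the two sides, being non-negative, tends to zero in $L^1(D^k)$.
\end{proof}

\section{An application to the orthogonal polynomials}
Lemma \ref{l:pointwise} also yields \cite[Theorem 5.3]{E}, by a standard argument of potential theory (compare \cite[Chapter III]{ST}). Let $p_{n,N}$ be the monic orthogonal polynomial of degree $n$ for $\|\cdot\|_N$. Its zeros are bounded by $\max_D|z|$, because $p_{n,N}=(z-\xi)q$ is orthogonal to $q$, so that $|\xi|\,\|q\|_N\le\|zq\|_N$. Let $\sigma$ be a weak limit of their normalised counting measures along a sequence with $N\to\infty$ and $\frac nN\to x\in(0,1]$. An index $x$ marks the objects obtained by replacing $t_0$ with $xt_0$.

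\begin{lemma}\label{l:zeros}
The logarithmic potentials of $\sigma$ and $\mu_x$ agree outside $\bar D_{x,+}$.
\end{lemma}
\begin{proof}
Put $u(z)=\int\log|z-\zeta|^2\de\mu_x(\zeta)$, and define $v$ likewise with $\sigma$. Take monic polynomials $Q_n$ of degree $n$, with zeros in $\bar D_{x,+}$, whose normalised counting measures tend to $\mu_x$. Then $\frac1n\log|Q_n|^2\le u+\ord(1)$ uniformly on $D$, as one sees by passing to the continuous kernel $\log\max\{|z-\zeta|^2,\tau\}$ and letting first $n\to\infty$ and then $\tau\to0$. On $D$ we have $u-V_x\le u(0)$ by Lemma \ref{l:key}, and $NV=(n+1)V_x+\ord(n)$ uniformly. Since $p_{n,N}$ has the least norm among monic polynomials of degree $n$,
\[ \|p_{n,N}\|_N^2\le\|Q_n\|_N^2\le\e^{nu(0)+\ord(n)}. \]
Lemma \ref{l:pointwise}, with $n+1$ and $xt_0$ in place of $N$ and $t_0$, now gives
\[ |p_{n,N}(z)|^2\le\e^{(n+1)(u(z)-u(0))+\ord(n)}\|p_{n,N}\|_N^2\le\e^{nu(z)+\ord(n)}, \]
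locally uniformly in $z\in\C$. As $\frac1n\log|p_{n,N}|^2\to v$ in the sense of distributions, $v\le u$. Outside $\bar D_{x,+}$, the function $v-u$ is subharmonic, also at infinity, where it takes its maximal value zero. So it vanishes there identically.
\end{proof}

\begin{theorem}
Suppose that $\sigma$ is supported on a finite tree $\mathcal G$ with smooth edges. Then $S_x$ continues from a neighbourhood of infinity to a holomorphic function $F$ on $\C\setminus\mathcal G$. If $W=0$, then $\sigma=\delta_0$. Otherwise $\sigma$ has no point masses, and along each oriented edge
\[ \de\sigma=\frac{\delta F(z)}{2\pi\ii xt_0}\de z, \]
where $\delta F$ is the boundary value of $F$ from the right minus that from the left. In particular, $\RE(\delta F(z)\de z)=0$ along the edges.
\end{theorem}
\begin{proof}
By Lemma \ref{l:zeros}, the function $F(z)=W'(z)+xt_0\int(z-\zeta)^{-1}\de\sigma(\zeta)$ equals $S_x$ near infinity. It is holomorphic on the connected set $\C\setminus\mathcal G$, and $\partial_{\bar z}F=\pi xt_0\sigma$ as distributions. If $W=0$, then $\gamma_x$ is a circle around the origin, so $F=xt_0/z$ and $\sigma=\delta_0$.

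Otherwise $\gamma_x$ is not a circle, so its parametrisation $h$ has a lowest term $a_mw^{-m}$ with $m\ge1$ and $a_m\ne0$. Write $h^*(w)=\overline{h(1/\bar w)}$. The identity $S_x\circ h=h^*$ holds on the unit circle and therefore for $|w|\ge1$. Hence
\[ \prod_{w:\,h(w)=z}\big(F(z)-h^*(w)\big)=0 \]
for large $z$, where the $m+1$ roots are counted with multiplicity. The leading and the constant coefficient of the polynomial $w^m(h(w)-z)$ are non-zero and independent of $z$. So this is a monic equation for $F(z)$ whose coefficients are polynomials in $z$, and it persists on $\C\setminus\mathcal G$. Consequently $F$ is bounded on bounded sets and, apart from finitely many points, continues analytically across the edges from either side. Stokes' theorem now shows that $\partial_{\bar z}F$ is the measure $\frac1{2\ii}\delta F\de z$ on the edges. The last assertion holds because $\sigma$ is real.
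\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} L. Ahlfors and A. Beurling, \emph{Conformal invariants and function-theoretic null-sets}, Acta Math. 83 (1950), 101--129.
\bibitem{AHM} Y. Ameur, H. Hedenmalm and N. Makarov, \emph{Berezin transform in polynomial Bergman spaces}, Comm. Pure Appl. Math. 63 (2010), 1533--1584.
\bibitem{B} R. Berman, \emph{Bergman kernels for weighted polynomials and weighted equilibrium measures of $\C^n$}, Indiana Univ. Math. J. 58 (2009), 1921--1946.
\bibitem{BS} P. Bleher and G. Silva, \emph{The mother body phase transition in the normal matrix model}, arXiv:1601.05124.
\bibitem{CZ} L.-L. Chau and O. Zaboronsky, \emph{On the structure of correlation functions in the normal matrix model}, Comm. Math. Phys. 196 (1998), 203--247.
\bibitem{Da} P. J. Davis, \emph{The Schwarz function and its applications}, Carus Math. Monographs 17, Math. Assoc. of America, 1974.
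\bibitem{E} P. Elbau, \emph{Random normal matrices and polynomial curves}, arXiv:0707.0425.
\bibitem{EF} P. Elbau and G. Felder, \emph{Density of eigenvalues of random normal matrices}, Comm. Math. Phys. 259 (2005), 433--450.
\bibitem{EM} P. Etingof and X. Ma, \emph{Density of eigenvalues of random normal matrices with an arbitrary potential, and of generalized normal matrices}, SIGMA 3 (2007), 048.
\bibitem{GM} A. J. Graven and N. G. Makarov, \emph{Quadrature domains and the Faber transform}, arXiv:2509.03777.
\bibitem{HM} H. Hedenmalm and N. Makarov, \emph{Coulomb gas ensembles and Laplacian growth}, Proc. London Math. Soc. 106 (2013), 859--907.
\bibitem{Ka} B. Kawohl, \emph{Starshapedness of level sets for the obstacle problem and for the capacitory potential problem}, Proc. Amer. Math. Soc. 89 (1983), 637--640.
\bibitem{KKMWZ} I. K. Kostov, I. Krichever, M. Mineev-Weinstein, P. B. Wiegmann and A. Zabrodin, \emph{The $\tau$-function for analytic curves}, in: Random matrix models and their applications, MSRI Publ. 40, Cambridge Univ. Press, 2001, 285--299.
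\bibitem{LM} S.-Y. Lee and N. Makarov, \emph{Topology of quadrature domains}, J. Amer. Math. Soc. 29 (2016), 333--369.
\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic potentials with external fields}, Springer, 1997.
\bibitem{Sa} S. Sakaguchi, \emph{Star shaped coincidence sets in the obstacle problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 11 (1984), 123--128.
\bibitem{VPM} A. M. Veneziani, T. Pereira and D. H. U. Marchetti, \emph{Conformal deformation from normal to Hermitian random matrix ensembles}, arXiv:0909.0978.
\bibitem{WZ} P. B. Wiegmann and A. Zabrodin, \emph{Conformal maps and integrable hierarchies}, Comm. Math. Phys. 213 (2000), 523--538.
\end{thebibliography}
\end{document}
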